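# Exact non-local quantum computation and algebraic numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** In non-local quantum computation, separated parties apply a joint operation using shared entanglement and one simultaneous round of messages. We determine which unitaries and which projective measurements can be performed in this way without error and with finite-dimensional resources. They are precisely those whose entries become algebraic numbers after local changes of basis. This holds for any number of parties and all input dimensions. It was recently shown that almost every unitary has no such protocol, while protocols were known only for special families. Our main result is the missing construction: every channel with algebraic entries has an exact protocol that uses finitely many EPR pairs and classical messages. In particular, the gate $\mathrm{diag}(1,1,1,\lambda)$ has an exact protocol iff $\lambda$ is algebraic.

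## 1 Introduction

This paper is about the operations on a distributed quantum system that can be carried out exactly in one round of communication. The setting is known as *non-local quantum computation* (see [May26] for a survey). Each party holds one part of the input, and the parties may share an entangled state. They act locally, send each other messages simultaneously, and act locally again. After that, each must hold its part of the output. We call a protocol *exact* if it makes no error and all its registers are finite-dimensional.

The classical analogue is trivial, since every party can send a copy of its input to all the others. Quantum inputs cannot be copied, and the picture is incomplete already for the two-qubit gate
$$C_\lambda:=\mathrm{diag}(1,1,1,\lambda),\qquad |\lambda|=1 .$$
This gate has an exact protocol if $\lambda$ is a root of unity [YGC12]. It has none if $\lambda$ is transcendental [FGMS26]. Neither result covers, say, $\lambda=(3+4i)/5$.

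**Why exact protocols?** Every operation can be approximated if the entanglement is allowed to grow with the precision [Vai03, BCF+14, BK11]. Whether a finite amount achieves zero error matters in several places.

- *Measurements in relativistic quantum theory.* A joint measurement is localizable if its outcome can be computed from the results of local measurements made without communication. Pauwels et al. [PPDG25] ask which measurements are localizable with finite entanglement; see also [CCJP10].
- *Position verification.* Exact protocols are perfect attacks. Olivo et al. [OCCG20] study a single-qubit scheme that depends on an angle, and find perfect attacks for certain rational multiples of $\pi$.
- *Distributed gates.* Folkertsma et al. [FGMS26] prove that the bipartite unitaries with exact protocols form only countably many classes under local unitaries. This leaves the task of identifying those classes.

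**Two obstacles.** Every Clifford+$\mathsf T$ circuit has an exact protocol [Spe16]. One can try to get further with a catalyst, in the sense of [ACG+23]. If $\lambda$ is an eigenvalue of a Clifford+$\mathsf T$ unitary $V$, then applying a doubly controlled $V$ to an eigenvector performs $C_\lambda$. Two things limit this approach.

- *Denominators.* Such an eigenvalue is integral over $\mathbb Z[1/2]$. This excludes $(3+4i)/5$.
- *Galois conjugates.* All conjugates of $V$ are unitary, so all conjugates of $\lambda$ have modulus one. This remains true for any gate set over a cyclotomic field. It excludes $\lambda=e^{i\theta}$ with $\cos\theta=\sqrt2-1$, which has two conjugates off the unit circle.

It is not clear in advance whether these are limits of the method or of the model. The general problem is the following.

> *Which unitaries and which projective measurements have exact protocols?*

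**Our contribution.** We show that they are exactly those that have algebraic entries after local changes of basis (Theorem 3). So neither obstacle is real. Moreover, whenever some finite-dimensional resource state suffices for such a target, EPR pairs suffice.

The main work is the construction, whose idea can be seen for $C_\lambda$. Alice and Bob hold bits $x,y$ in superposition and want to apply the phase $\lambda^{xy}$. Using shared randomness, they coherently sample integers $s_1,s_2$ with $s_1+s_2=xy+\text{noise}$, and they apply $\lambda^{s_1}$ and $\lambda^{s_2}$ locally. This gives the desired phase, but leaves behind a state with amplitudes $\lambda^{\text{noise}}$, which must be erased.

The distribution of the noise cannot be independent of $(x,y)$. Even its mean cannot, because $xy$ is not a sum of a function of $x$ and a function of $y$. We show that less is needed. A Clifford+$\mathsf T$ circuit can erase the leftover state if the noise has a fixed support and its generating function is fixed *modulo one polynomial* $\mu$ determined by $\lambda$. Since $1$ is only a simple root of $\mu$, this condition does not constrain the mean, and it can always be met.

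Section 2 sets up the model and a small set of laws for computing on Pauli-masked data. Section 3 constructs algebraic phases, and Section 4 extends this to all algebraic channels and measurements. Section 5 proves the converse. Section 6 applies the result to two-qubit gates and to position verification. The longer proofs are in the appendix.

**Related work.** The closest work is [FGMS26]. For two parties, it shows that deforming an exact protocol changes a unitary or a rank-one measurement only by local unitaries. It also shows that local-unitary invariants with rational coefficients take algebraic values on exactly implementable unitaries. The argument in Section 5 is theirs. We only extend it to more parties and to projectors of any rank, and deduce that each class contains an algebraic matrix. The new direction is the one in Sections 3 and 4.

Earlier exact protocols cover Clifford+$\mathsf T$ circuits [Spe16], controlled phases at roots of unity and other structured unitaries [YGC12], the Clifford hierarchy [CL15], and particular measurements [OCCG20, PPDG25]. Section 2 is a multiparty version of the techniques of Vaidman [Vai03] and Speelman [Spe16], combined with the synthesis theorem of Giles and Selinger [GS13].

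Expanding algebraic numbers in a basis over a smaller ring also underlies catalytic embeddings [ACG+23]. Multiplying polynomials by a common factor to make their coefficients positive is familiar from entanglement catalysis [Tur07].

## 2 Computing under a mask

**The model.** There are $m\ge2$ parties. All Hilbert spaces are finite-dimensional and come with a computational basis. A matrix is *algebraic* if its entries are algebraic over $\mathbb Q$. A channel is algebraic if its Choi matrix is, and a measurement is algebraic if its POVM elements are.

**Definition 1 (Exact protocols).** Party $i$ has an input space $\mathcal H_i$ and an output space $\mathcal K_i$. A *protocol* starts from a shared state that is independent of the input. Party $i$ applies a channel to its input and its share, producing registers $\mathcal M_{i1},\dots,\mathcal M_{im}$. Then party $j$ applies a channel from $\bigotimes_i\mathcal M_{ij}$ to $\mathcal K_j$. This is an *exact protocol* for the resulting channel from $\bigotimes_i\mathcal H_i$ to $\bigotimes_j\mathcal K_j$.

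An exact protocol for a measurement $(E_c)_c$ is one for the channel $\rho\mapsto\sum_c\operatorname{tr}(E_c\rho)\,|c\dots c\rangle\langle c\dots c|$. That is, all parties learn the outcome.

A *silent procedure* is one in which the parties share finitely many EPR pairs and act locally, without any messages. Each party keeps a classical *record* of its measurement results, taken from a finite set.

A measurement is *localizable with EPR pairs* if there is a silent procedure and a function of the records that, for every input state, has the outcome distribution of the measurement. Such a measurement has an exact protocol, because the parties can broadcast their records.

**Masks.** Teleportation without the correction step is silent. It moves qubits to another party and applies a Pauli operator determined by the sender's record. From now on, "teleport" always has this meaning. We think of the Pauli operator as a mask on the data. In general, the mask will depend on the records of all parties.

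**Definition 2 (Maskable unitaries).** An $n$-qubit unitary $U$ is *maskable* if the following holds for all finite sets $I_1,\dots,I_m$ and every family of $n$-qubit Pauli operators $P_t$, $t\in I_1\times\dots\times I_m$.

There is a silent procedure in which party $i$ is given $t_i$, party 1 is also given $n$ qubits, and party 1 returns $n$ qubits. For each $t$ and each tuple $u$ of records, the unnormalized action on these qubits is
$$\rho\mapsto c_{t,u}\,W\rho W^\dagger,\qquad W=P'_{t,u}\,U P_t^\dagger,$$
for some $c_{t,u}\ge0$ and some Pauli operator $P'_{t,u}$.

In words, a masked $\varphi$ is turned into a masked $U\varphi$, and the records reveal nothing about $\varphi$.

**Lemma 1.**

1. Products of maskable unitaries are maskable. If $U$ is maskable, so is $U\otimes1$.
2. Let $V$ be maskable, and let $\alpha,\beta$ be states of some qubits with $V(\varphi\otimes\alpha)=U\varphi\otimes\beta$ for all $\varphi$. Then $U$ is maskable.
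3. Clifford unitaries and the gate $\mathsf T=\mathrm{diag}(1,e^{i\pi/4})$ are maskable.
4. Every unitary on qubits with entries in $\mathbb Z[1/\sqrt2,i]$ is maskable.

See Appendix A for the proof.

## 3 Algebraic phases

Throughout this section, $\lambda$ is an algebraic number with $|\lambda|=1$, and $\mathbb K:=\mathbb Q(\lambda)$. We write $\mathbb D:=\mathbb Z[1/2]$ and call matrices over $\mathbb D$ *dyadic*.

Let $\mu\in\mathbb Q[z]$ be the minimal polynomial of $\lambda\otimes\lambda$ in the ring $\mathbb K\otimes_{\mathbb Q}\mathbb K$. This ring is a finite product of fields, so $\mu$ has no repeated roots. We have $\mu(0)\neq0$ because $\lambda\otimes\lambda$ is invertible. We have $\mu(1)=0$ because the ring homomorphism $u\otimes v\mapsto u\bar v\in\mathbb C$ sends $\lambda\otimes\lambda$ to $1$. Thus
$$\mu=(z-1)\,g\qquad\text{with } g\in\mathbb Q[z],\quad g(0)\ne0,\quad g(1)\neq0. \tag{1}$$
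All congruences below are in the ring $\mathbb Q[z,z^{-1}]$.

### 3.1 Exchanging states

We first need to know when two vectors are related by a dyadic orthogonal matrix, since such matrices are maskable. The tool is a version of Witt's extension theorem over $\mathbb D$.

**Lemma 2.** Let $M,M'$ be integer $n\times d$ matrices with $M^\top M=M'^\top M'$. Assume that the rows of $M$ generate $\mathbb Z^d$, and that the rows of $M'$ do too. Then, after appending zero rows to both matrices, there is a dyadic orthogonal matrix $R$ with $RM=M'$.

We prove this in Appendix B.1. For a finite nonempty set $\Omega$ and a function $S:\Omega\to\mathbb Z$, define the unit vector
$$\psi_S:=|\Omega|^{-1/2}\sum_{\omega\in\Omega}\lambda^{S(\omega)}|\omega\rangle .$$

**Lemma 3.** Assume that $S,S':\Omega\to\mathbb Z$ have the same image, and that $\sum_\omega z^{S(\omega)}\equiv\sum_\omega z^{S'(\omega)}\pmod\mu$. Then, after appending zero coordinates, there is a dyadic orthogonal matrix $R$ with $R\psi_S=\psi_{S'}$.

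*Proof.* Let $\Lambda\subseteq\mathbb K$ be the additive group generated by the $\lambda^k$ with $k$ in the common image. It is finitely generated and torsion-free, so it has a $\mathbb Z$-basis $w=(w_1,\dots,w_d)^\top$. Define integer matrices $M,M'$ by
$$\lambda^{S(\omega)}=\sum_jM_{\omega j}w_j,\qquad \lambda^{S'(\omega)}=\sum_jM'_{\omega j}w_j .$$
The rows of each matrix are the coordinates of generators of $\Lambda$, so they generate $\mathbb Z^d$. In $\mathbb K\otimes_{\mathbb Q}\mathbb K$ we have
$$\sum_{j,k}(M^\top M)_{jk}\,w_j\otimes w_k=\sum_\omega(\lambda\otimes\lambda)^{S(\omega)}\overset{(*)}=\sum_\omega(\lambda\otimes\lambda)^{S'(\omega)}=\sum_{j,k}(M'^\top M')_{jk}\,w_j\otimes w_k .$$
Step $(*)$ uses the congruence and $\mu(\lambda\otimes\lambda)=0$. The $w_j\otimes w_k$ are linearly independent over $\mathbb Q$, hence $M^\top M=M'^\top M'$. Lemma 2 gives $R$ with $RM=M'$. The claim follows since $\psi_S=|\Omega|^{-1/2}Mw$ and $\psi_{S'}=|\Omega|^{-1/2}M'w$. ∎

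**Example.** For $\lambda=(3+4i)/5$, the roots of $\mu$ are $1,\lambda^2,\bar\lambda^2$, and $25\mu=25z^3-11z^2+11z-25$. Hence
$$1+12z+z^2+26z^3\equiv26+z+12z^2+z^3\pmod\mu .$$
Take the vector that contains the entries $1,\lambda,\lambda^2,\lambda^3$ with multiplicities $1,12,1,26$. After padding, a dyadic orthogonal matrix maps it to the vector with multiplicities $26,1,12,1$. The mean exponent changes in the process.

### 3.2 Sharing an exponent

By a *distribution* we mean a Laurent polynomial whose coefficients are nonnegative rationals with sum $1$. It describes a random integer, and products of distributions describe independent sums. The *support* is the set of exponents with nonzero coefficient.

In the next lemma, party $i$ has an input $x_i$. Each party $i\ge2$ shares a uniformly random value $r_i$ with party 1. Every party samples an integer, and $q_x$ is the distribution of the sum of these integers minus $f(x)$.

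**Lemma 4.** Let $X_1,\dots,X_m$ be finite nonempty sets, let $f:X_1\times\dots\times X_m\to\mathbb Z$, and let $\mathcal R:=X_2\times\dots\times X_m$. There are distributions $p_1^{x_1,r}$ (for $x_1\in X_1$, $r\in\mathcal R$) and $p_i^{x_i,r_i}$ (for $i\ge2$ and $x_i,r_i\in X_i$) such that the distributions
$$q_x:=z^{-f(x)}\,\frac1{|\mathcal R|}\sum_{r\in\mathcal R}p_1^{x_1,r}\prod_{i=2}^mp_i^{x_i,r_i}$$
all have the same support and are all congruent modulo $\mu$.

The proof, in Appendix B.2, uses nothing about $\mu$ except (1).

### 3.3 The phase gate

**Lemma 5.** For every $\kappa:\{0,1\}^n\to\mathbb Z$, the unitary $D:=\sum_y\lambda^{\kappa(y)}|y\rangle\langle y|$ is maskable.

*Proof.* Fix sets $I_i$ and masks $P_t$. By enlarging the sets, we may assume that each $I_i$ consists of all bit strings of some length. Phases of masks are irrelevant, so we write $P_t=\mathsf X^{a_t}\mathsf Z^{b_t}$.

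*Setup.* Let $X_1:=\{0,1\}^n\times I_1$, and let $X_i:=I_i$ for $i\ge2$. Apply Lemma 4 to
$$f\big((y',t_1),t_2,\dots,t_m\big):=\kappa(y'\oplus a_t).$$
Let $\nu$ be a common denominator of the coefficients of all the $p_i$. Choose integer-valued functions $s_1(x_1,r,\omega_1)$ and $s_i(x_i,r_i,\omega_i)$ that have the distributions $p_1^{x_1,r}$ and $p_i^{x_i,r_i}$ when the last argument is uniform in $\{1,\dots,\nu\}$.

Let $\Omega:=\mathcal R\times\{1,\dots,\nu\}^m$. For $\omega=(r,\omega_1,\dots,\omega_m)$, put
$$S_x(\omega):=s_1(x_1,r,\omega_1)+\sum_{i\ge2}s_i(x_i,r_i,\omega_i)-f(x).$$
Then $\sum_\omega z^{S_x(\omega)}=|\Omega|\,q_x$. So any two of the $S_x$ satisfy the hypotheses of Lemma 3. Fix one of the vectors $\psi_{S_x}$ and call it $\chi$. On a sufficiently large qubit register, we get dyadic orthogonal matrices $R_x$ with
$$R_x\psi_{S_x}=\chi\qquad\text{for all }x. \tag{2}$$

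*The procedure.* Party 1 starts with $P_t\varphi$, where $\varphi=\sum_yc_y|y\rangle$.

1. Parties 1 and $i\ge2$ share the uniform superposition of the $|r_i\rangle|r_i\rangle$, $r_i\in X_i$. This is a collection of EPR pairs. Each party also prepares the uniform superposition of its values $\omega_i$. Together, these registers hold the uniform superposition of basis states labelled by $\omega\in\Omega$.

2. Party 1 applies the diagonal unitary with entries $\lambda^{s_1((y',t_1),r,\omega_1)}$, where $y'$ is the content of its data qubits. Party $i\geq 2$ applies the diagonal unitary with entries $\lambda^{s_i(t_i,r_i,\omega_i)}$. Write $x(y,t):=((y\oplus a_t,t_1),t_2,\dots,t_m)$, so that $f(x(y,t))=\kappa(y)$. The state is now
$$(P_t\otimes1)\sum_yc_y\,\lambda^{\kappa(y)}\,|y\rangle\otimes\psi_{S_{x(y,t)}} .$$

3. The parties $i\ge2$ teleport their registers to party 1. Party 1 appends the zero qubits needed for (2). It also appends a register $|0\dots0\rangle=\mathsf X^t|t\rangle$, which is a masked copy of $t$. It now holds a masked version of
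$$\sum_yc_y\,\lambda^{\kappa(y)}\,|y\rangle\otimes|t\rangle\otimes\psi_{S_{x(y,t)}} .$$
The mask is a function of $t$ and the teleportation records.

4. The matrix $\sum_{y,t}|y,t\rangle\langle y,t|\otimes R_{x(y,t)}$ is dyadic and orthogonal, hence maskable by Lemma 1(4). The parties run the procedure for it. By (2), party 1 then holds a masked version of $D\varphi\otimes|t\rangle\otimes\chi$.

5. Party 1 discards the last two registers. Masks are tensor products of single-qubit operators, so this leaves a masked $D\varphi$.

All steps are silent. In each branch, the scalar factors come from teleportation and from Definition 2, and do not depend on $\varphi$. Hence $D$ is maskable. ∎

## 4 Algebraic operations

**Theorem 1.** Every algebraic unitary on qubits is maskable.

*Proof.* A diagonal algebraic unitary is a product of gates as in Lemma 5, one for each diagonal entry. So it is maskable.

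The algebraic numbers are closed under complex conjugation and square roots. Givens elimination therefore writes any algebraic unitary as a product of algebraic unitaries that each act on the span of two basis vectors. Permutation matrices are maskable by Lemma 1(4). It remains to treat the gate that applies an algebraic $2\times2$ unitary $W$ to the last qubit if all other qubits are $0$.

Choose $\theta$ with $\cos\theta=|W_{00}|$ and $\sin\theta=|W_{01}|$. Then $D_2:=\mathrm{diag}(e^{i\theta},e^{-i\theta})$ is algebraic. With the Hadamard gate $\mathsf H$, the entries of $\mathsf HD_2\mathsf H$ have the same moduli as those of $W$. Comparing phases gives $W=D_1\mathsf HD_2\mathsf HD_3$ with diagonal algebraic unitaries $D_1,D_3$.

Since $\mathsf H^2=1$, the controlled $W$ is a product of two Hadamard gates and the controlled versions of $D_1,D_2,D_3$. All five are maskable. ∎

**Theorem 2.** Every algebraic channel has an exact protocol that uses only EPR pairs and classical messages. Every algebraic measurement is localizable with EPR pairs.

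*Proof.* The Choi matrix has algebraic eigenvalues and an orthonormal basis of algebraic eigenvectors. So the channel has an algebraic Stinespring isometry. Embed the inputs, the outputs and the environment into qubit registers, mapping basis vectors to basis vectors. By Gram–Schmidt, the isometry extends to an algebraic unitary $U$ that acts on the inputs together with some qubits in state $|0\rangle$.

All parties teleport their inputs to party 1. They apply $U$ under the mask, using Theorem 1. Party 1 then teleports the $j$-th output register to party $j$. Up to here, the procedure is silent. Now everybody broadcasts their record, computes the mask on their output, and removes it.

For a measurement $(E_c)_c$, proceed in the same way with the algebraic isometry $\varphi\mapsto\sum_c|c\rangle\otimes\sqrt{E_c}\,\varphi$. Party 1 measures the first register in the computational basis. The result is $c\oplus a$, where $a$ is determined by the other entries of the records. So $c$ is a function of the records. ∎

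## 5 The converse

Let $\mathcal H:=\bigotimes_i\mathcal H_i$. A *target* is a unitary $U:\mathcal H\to\bigotimes_j\mathcal K_j$ or a projective measurement $(\Pi_c)_c$ on $\mathcal H$. The projectors may have any rank. For tensor products $L=\bigotimes_iL_i$ and $B=\bigotimes_jB_j$ of unitaries, we call $B^\dagger UL$ *locally equivalent* to $U$, and $(L^\dagger\Pi_cL)_c$ locally equivalent to $(\Pi_c)_c$.

We follow the deformation argument of [FGMS26]. To treat both kinds of target at once, we describe a subsystem by the unital $*$-homomorphism that lifts operators on it to the whole space, as in [Unr21]. Disjoint subsystems are then those with commuting ranges.

The subsystem of the input that party $j$ must receive is the following map $\pi_j$.

- For a unitary, $\pi_j(a):=U^\dagger(1\otimes\dots\otimes a\otimes\dots\otimes1)U$, where $a$ is any operator on $\mathcal K_j$.
- For a measurement, $\pi_j(a):=\sum_ca_{cc}\Pi_c$, where $a$ is a diagonal operator on $\mathcal K_j$.

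Any protocol can be purified. It then consists of a shared unit vector $\eta$, first-stage isometries $V_i$, and second-stage isometries $W_j:\bigotimes_i\mathcal M_{ij}\to\mathcal K_j\otimes\mathcal G_j$, where $\mathcal G_j$ is discarded. Its overall action is the isometry
$$J\varphi:=\Big(\bigotimes_jW_j\Big)\Big(\bigotimes_iV_i\Big)(\varphi\otimes\eta).$$
Let $F_j(a)$ denote $a$ acting on the factor $\mathcal K_j$ of the final space. An exact protocol satisfies
$$F_j(a)\,J=J\,\pi_j(a)\qquad\text{for all }j\text{ and all }a\text{ in the domain of }\pi_j. \tag{3}$$
For a unitary, this holds because $J\varphi=U\varphi\otimes\gamma$ for a fixed $\gamma$, by uniqueness of Stinespring dilations. For a measurement, it holds because every $\mathcal K_j$ ends in the state $|c\rangle$ if $\varphi$ is in the range of $\Pi_c$.

Fix the dimensions of all registers. Let $\mathcal Z$ be the set of all tuples consisting of a target, a unit vector $\eta$, and isometries $V_i,W_j$ that satisfy (3). In terms of real and imaginary parts, $\mathcal Z$ is the zero set of finitely many polynomials with rational coefficients.

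**Lemma 6.** Points in the same connected component of $\mathcal Z$ have locally equivalent targets.

Appendix C contains the proof. We can now state the characterization.

**Theorem 3.** For a unitary or a projective measurement, the following are equivalent.

1. It has an exact protocol.
2. It is locally equivalent to an algebraic one.
3. It has an exact protocol that uses only EPR pairs and classical messages.

For a projective measurement, these are also equivalent to being localizable with EPR pairs.

*Proof.* The parties can apply local unitaries at the beginning and at the end. So by Theorem 2, condition 2 implies condition 3 and localizability. Each of these implies condition 1.

Assume condition 1. The purified protocol gives a point of some $\mathcal Z$. A real algebraic set has finitely many connected components [BCR98, Theorem 2.4.5], so each component is open in $\mathcal Z$. Hence there is a box with rational corners around our point that meets $\mathcal Z$ only inside the component of that point.

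A finite system of polynomial equations and inequalities over $\mathbb Q$ that has a real solution also has a solution in real algebraic numbers. This is the Tarski–Seidenberg transfer principle [BCR98, Section 5.2]. So the box contains a point of $\mathcal Z$ with algebraic coordinates. By Lemma 6, its target is locally equivalent to ours. ∎

**Remark.** The converse does not extend to arbitrary channels. A mixture of two algebraic channels has an exact protocol even if the weights are transcendental, because party 1 can toss the coin and supply it as an additional input.

## 6 Examples

**Two-qubit gates.** Every two-qubit unitary is locally equivalent to a gate
$$U=\exp i(\alpha\,\mathsf X\otimes\mathsf X+\beta\,\mathsf Y\otimes\mathsf Y+\gamma\,\mathsf Z\otimes\mathsf Z).$$
*This gate has an exact protocol iff $e^{i\alpha}$, $e^{i\beta}$ and $e^{i\gamma}$ are algebraic.*

If these numbers are algebraic, so is $U$. For the other direction, let $\tilde U:=(\mathsf Y\otimes\mathsf Y)U^\top(\mathsf Y\otimes\mathsf Y)$. For a local unitary $L$, the product $L\tilde L$ is a scalar. Hence the ratios of the eigenvalues of $U\tilde U$ are invariant under local equivalence, and by Theorem 3 they are algebraic.

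For our gate, $U\tilde U=U^2$. Evaluating it on the Bell basis shows that $e^{4i(\alpha+\beta)}$, $e^{4i(\alpha+\gamma)}$ and $e^{4i(\beta+\gamma)}$ are among the ratios. Thus $e^{8i\alpha}$, $e^{8i\beta}$ and $e^{8i\gamma}$ are algebraic.

The gate $C_\lambda$ is locally equivalent to the case $\alpha=\beta=0$, $e^{4i\gamma}=\lambda$. So it has an exact protocol iff $\lambda$ is algebraic. In other words, the necessary condition of [FGMS26] is sufficient.

**Position verification.** In the scheme studied in [OCCG20], one attacker intercepts the qubit $R_\theta^b|x\rangle$ and the other intercepts the bit $b$. Here $x,b$ are random bits and $R_\theta$ is the real rotation by $\theta$. After one round, both attackers must output $x$.

*A perfect finite-dimensional attack exists iff $\cos\theta$ is algebraic.*

Indeed, the second attacker can measure and forward $b$. A measurement that identifies each vector of an orthonormal basis with certainty is the measurement in that basis. So a perfect attack exists iff there is an exact protocol for the measurement $(\Pi_{xb})$ in the basis $R_\theta^b|x\rangle\otimes|b\rangle$.

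This measurement is algebraic if $\cos\theta$ is. Conversely, $\operatorname{tr}\big((\operatorname{tr}_2\Pi_{00})(\operatorname{tr}_2\Pi_{01})\big)=\cos^2\theta$ is invariant under local equivalence, so Theorem 3 forces it to be algebraic.

## 7 Conclusion

For unitaries and projective measurements, transcendence is the only obstruction to exact non-local computation. Several questions remain.

- How many EPR pairs are needed? We made no attempt to be economical, and in Appendix A the cost of a single $\mathsf T$ gate is exponential in the length of the records so far. It would be good to have matching bounds for $C_\lambda$ in terms of the degree and height of $\lambda$.
- Which non-algebraic channels and POVMs have exact protocols? By the remark in Section 5, the answer must take mixtures into account.

## Appendix A. Proof of Lemma 1

*We show (1).* Run one procedure after the other. The second uses the pairs $(t_i,u_i)$ as classical inputs and $P'_{t,u}$ as masks. For $U\otimes1$, note that each mask is a tensor product. So we can run the procedure for $U$ on the first factor and leave the second alone.

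*We show (2).* Party 1 appends $\alpha$ with the trivial mask, and the parties run the procedure for $V$. The result is a Pauli operator applied to $U\varphi\otimes\beta$. Discarding the second factor leaves a masked $U\varphi$.

*We show (3).* For a Clifford unitary $C$, party 1 simply applies $C$. The new mask is $CP_tC^\dagger$. For $\mathsf T$ we need the following claim.

> For every family $(C_t)_t$ of $n$-qubit Clifford unitaries, there is a silent procedure that turns a state $\psi$ held by party 1 into a masked $C_t\psi$ held by party 1.

We use induction on the number of parties. With one party, the claim is trivial. Otherwise, for every $s\in I_1$, parties 1 and 2 share an outgoing and a returning bundle of $n$ EPR pairs.

Party 1 teleports $\psi$ through the outgoing bundle with label $t_1$, and teleports $|0\dots0\rangle$ through all the others. For every $s$, parties $2,\dots,m$ apply the induction hypothesis to the qubits that arrive through bundle $s$, using the family $C_{(s,t_2,\dots,t_m)}$. Party 2 teleports the result back through the returning bundle $s$. Party 1 keeps what arrives through bundle $t_1$ and discards the rest.

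The discarded qubits never interact with $\psi$. The remaining state is $Q_3Q_2C_tQ_1\psi$ for Pauli operators $Q_1,Q_2,Q_3$ determined by $t$ and the records. Since $C_tQ_1C_t^\dagger$ is a Pauli operator, this proves the claim.

Now let party 1 apply $\mathsf T$ to $P_t\varphi$. The result is $(\mathsf TP_t\mathsf T^\dagger)\,\mathsf T\varphi$, and $\mathsf TP_t\mathsf T^\dagger$ is Clifford. Applying the claim with $C_t:=\mathsf TP_t^\dagger\mathsf T^\dagger$ gives a masked $\mathsf T\varphi$.

*We show (4).* By [GS13], every unitary on qubits with entries in $\mathbb Z[1/\sqrt2,i]$ is computed exactly by a Clifford+$\mathsf T$ circuit with ancillas that start and end in $|0\rangle$. Now apply (1)–(3). ∎

## Appendix B. Proofs for algebraic phases

### B.1 Proof of Lemma 2

*An auxiliary fact.* Every symmetric positive definite dyadic matrix $Q$ equals $B^\top B$ for some rectangular dyadic $B$.

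Choose $\delta>0$ such that $Q-\delta1$ is positive definite, and let $B_0$ be a dyadic matrix close to its square root. Then $Q-B_0^\top B_0$ is symmetric, dyadic and close to $\delta1$. In particular, it is diagonally dominant with positive diagonal. So it is a combination, with nonnegative dyadic coefficients, of matrices $vv^\top$ with $v=e_j$ or $v=e_j\pm e_k$.

Each coefficient has the form $a/4^l$ with integers $a,l\ge0$. For each term, append $a$ rows $2^{-l}v^\top$ to $B_0$. This gives $B$.

*An intermediate matrix.* Let $G:=M^\top M$, which is positive definite. Choose an integer $k$ with $\frac12\det G<2^k\le\det G$, and put
$$\theta:=(2^k/\det G)^{1/d}\in(\tfrac12,1].$$
The matrix $\theta G$ has determinant $2^k$. So it is the product of $\mathrm{diag}(2^k,1,\dots,1)$ and real elementary matrices $1+c\,e_ie_j^\top$ with $i\ne j$. Approximating each $c$ by a dyadic number gives matrices $\Gamma\in\mathrm{GL}_d(\mathbb D)$ arbitrarily close to $\theta G$.

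Since the rows of $M$ generate $\mathbb Z^d$, there is an integer matrix $E$ with $E^\top M=1$. Take a dyadic $Y$ close to $(1-\theta)M$ and define the dyadic matrix
$$A:=Y+E\,(G-\Gamma-Y^\top M)^\top .$$
Then $A^\top M=G-\Gamma$. As $\Gamma\to\theta G$ and $Y\to(1-\theta)M$, the bracket tends to $0$, so $A\to(1-\theta)M$. Define $A'$ from $M'$ in the same way, with the same $\Gamma$. Then
$$G-A^\top A-A'^\top A'\ \longrightarrow\ \big(1-2(1-\theta)^2\big)\,G ,$$
and the limit is positive definite. Fix approximations for which the left side is positive definite, and write it as $B^\top B$ using the auxiliary fact. Set
$$Z:=\begin{pmatrix}A\\A'\\B\end{pmatrix},\qquad N:=\begin{pmatrix}M\\0\\0\end{pmatrix},\qquad N':=\begin{pmatrix}0\\M'\\0\end{pmatrix}.$$
By construction, $Z^\top Z=N^\top N=N'^\top N'=G$ and $Z^\top N=Z^\top N'=G-\Gamma$.

*The orthogonal matrix.* Let $\Delta:=N-Z$. Then $\Delta^\top N=\Gamma$ and $\Delta^\top\Delta=\Gamma+\Gamma^\top$. As in Wall's parametrization of isometries [Wal59], define
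$$R_1:=1-\Delta\Gamma^{-1}\Delta^\top .$$
This matrix is dyadic, and $R_1N=N-\Delta=Z$. It is orthogonal because
$$R_1^\top R_1=1-\Delta\big(\Gamma^{-\top}+\Gamma^{-1}-\Gamma^{-\top}(\Gamma+\Gamma^\top)\Gamma^{-1}\big)\Delta^\top=1 .$$
In the same way we get a dyadic orthogonal $R_2$ with $R_2N'=Z$. Thus $R_2^\top R_1N=N'$. Composing with the permutation that exchanges the first two blocks gives $R$. ∎

### B.2 Proof of Lemma 4

We use Pólya's theorem in the following form [HLP52, Section 2.24]. Let $u$ be a real Laurent polynomial that is positive on $(0,\infty)$, with lowest exponent $a$ and highest exponent $b$. Then for all sufficiently large $N$, the coefficients of $z^a,\dots,z^{b+N}$ in $(1+z)^Nu$ are all strictly positive.

*Step 1: a lifting claim.* Let $u\in\mathbb Q[z,z^{-1}]$ be positive at every positive root of $g$. We claim that for all sufficiently negative $a$ and sufficiently large $b$, there is a $\hat u\in\mathbb Q[z,z^{-1}]$ with lowest exponent $a$ and highest exponent $b$ such that
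$$\hat u\equiv u\pmod g,\qquad \hat u(1)=1,\qquad \hat u>0\text{ on }(0,\infty).$$

Since $g(1)\ne0$, we can put $u_1:=u+(1-u(1))\,g/g(1)$. Then $u_1\equiv u\pmod g$ and $u_1(1)=1$. So $u_1$ is positive at every positive root of $\mu$.

Choose $k$ larger than the absolute values of all exponents of $u_1$. Then $u_1/(z^{-k}+z^k)$ is bounded on $(0,\infty)$. On the set $\{z>0:u_1(z)\le0\}$, the polynomial $\mu^2$ is bounded below by a positive constant. This is because $\mu^2\to\infty$ at infinity, and the closure of the set contains no root of $\mu$ (recall $\mu(0)\neq0$). Hence for a large integer $C$,
$$u_2:=u_1+C\,(z^{-k}+z^k)\,\mu^2$$
is positive on $(0,\infty)$. For any $a<-k$ and $b>k+2\deg\mu$, the polynomial
$$\hat u:=u_2+(z^a+z^{b-2\deg\mu})\,\mu^2$$
has the claimed properties.

*Step 2: a factorization.* For rational $\varepsilon>0$, let $B$ be the $\mathcal R\times\mathcal R$ matrix with entries $B_{y,r}:=\prod_{i\ge2}(\delta_{y_i,r_i}+\varepsilon)$. It tends to the identity as $\varepsilon\to0$, so it is invertible for small $\varepsilon$. Define
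$$h^{x_1,r}:=|\mathcal R|\sum_{y\in\mathcal R}(B^{-1})_{r,y}\,z^{f(x_1,y)}\ \in\mathbb Q[z,z^{-1}] .$$
Multiplying by $B$ gives, for every $x$,
$$\frac1{|\mathcal R|}\sum_{r\in\mathcal R}h^{x_1,r}\prod_{i\ge2}(\delta_{x_i,r_i}+\varepsilon)=z^{f(x)} . \tag{4}$$
For fixed $\xi>0$, we have $h^{x_1,r}(\xi)\to|\mathcal R|\,\xi^{f(x_1,r)}>0$ as $\varepsilon\to0$. Since $g$ has finitely many roots, we can fix $\varepsilon$ so that all $h^{x_1,r}$ are positive at all positive roots of $g$.

*Step 3: the distributions.* Take an integer $L\ge2\max|f|$ that is large enough for the following finitely many applications of Step 1.

- Lift $h^{x_1,r}$ with $a=f(x_1,r)-L$ and $b=f(x_1,r)+L$.
- Lift the constant $1+\varepsilon$ with $a=-2L$ and $b=2L$.
- Lift the constant $\varepsilon$ with $a=-L$ and $b=L$.

Let $N$ be large enough that Pólya's theorem applies to all these lifts, and let $c:=\big((1+z)/2\big)^N$. Define $p_1^{x_1,r}$ as $c$ times the lift of $h^{x_1,r}$. For $i\geq2$, define $p_i^{x_i,r_i}$ as $c$ times the lift of $\delta_{x_i,r_i}+\varepsilon$.

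Each of these has nonnegative rational coefficients and takes the value $1$ at $z=1$. So it is a distribution. Its support is the full integer interval $[a,b+N]$.

*Step 4: the congruence.* By (4), $q_x\equiv c^m\pmod g$. Also $q_x(1)=1=c(1)^m$. Since $z-1$ and $g$ are coprime, $q_x\equiv c^m\pmod\mu$ for every $x$.

*Step 5: the support.* All coefficients are nonnegative, so there is no cancellation. The summand of $q_x$ with index $r$ has as support the integer interval
$$f(x_1,r)-f(x)+[-\ell,\ \ell+mN],\qquad \ell:=mL+L\cdot\#\{i\ge2:r_i=x_i\}.$$
For $r=(x_2,\dots,x_m)$, this is $[-(2m-1)L,\ (2m-1)L+mN]$. For any other $r$, we have $\ell\le(2m-2)L$ and $|f(x_1,r)-f(x)|\le L$, so the support is contained in that interval. Hence that interval is the support of $q_x$, and it does not depend on $x$. ∎

## Appendix C. Proof of Lemma 6

Two points in the same component of a real algebraic set are joined by a continuous path that is continuously differentiable outside finitely many parameter values ([BCR98, Proposition 2.5.13] and [vdD98, Chapter 7, Theorem 3.2]). Local equivalence classes are compact, hence closed. So it suffices to show that the class of the target is constant on each open interval where the path is continuously differentiable. A dot denotes the derivative with respect to the path parameter.

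Taking adjoints in (3) gives $J^\dagger F_j(a)=\pi_j(a)J^\dagger$. Differentiating (3) and multiplying by $J^\dagger$ from the left therefore gives
$$\dot\pi_j(a)=[\pi_j(a),\,J^\dagger\dot J]. \tag{5}$$
By the product rule,
$$J^\dagger\dot J=k+\sum_lY_l ,$$
where $k$ collects the derivatives of $\eta$ and the $V_i$, and $Y_l$ comes from the derivative of $W_l$.

*The term $k$.* It is the sum of the imaginary scalar $\langle\eta|\dot\eta\rangle$ and the operators $\langle\eta|V_i^\dagger\dot V_i|\eta\rangle$. The $i$-th of these is anti-Hermitian and acts only on $\mathcal H_i$. So $k=\sum_ik_i$ with anti-Hermitian $k_i$ on $\mathcal H_i$.

*The terms $Y_l$.* The operator $Y_l$ is a compression of $W_l^\dagger\dot W_l$, so it is anti-Hermitian. It can also be written as $Y_l=J^\dagger(\dot W_lW_l^\dagger)J$. Here $\dot W_lW_l^\dagger$ acts on $\mathcal K_l\otimes\mathcal G_l$, so it commutes with $F_j(a)$ for $j\ne l$. By (3), $Y_l$ commutes with $\pi_j(a)$ for all $j\neq l$.

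- For a unitary, this means that $UY_lU^\dagger$ acts only on $\mathcal K_l$. So $Y_l=\pi_l(b_l)$ for an anti-Hermitian $b_l$.
- For a measurement, all $\pi_j$ coincide. Since $m\ge2$, the operator $Y_l$ commutes with the range of every $\pi_j$. We put $b_l:=0$.

In both cases, (5) becomes
$$\dot\pi_j(a)=[\pi_j(a),k]+\pi_j([a,b_j]), \tag{6}$$
and the $k_i$ and $b_j$ depend continuously on the parameter.

Solve the linear differential equations $\dot L_i=-k_iL_i$ and $\dot B_j=b_jB_j$, with initial value $1$ at some point of the interval. The solutions are unitary. Let $L:=\bigotimes_iL_i$. For a fixed $a_0$, put $a:=B_ja_0B_j^\dagger$, so that $\dot a=[b_j,a]$. Then
$$\big(L^\dagger\pi_j(a)L\big)^{\displaystyle\cdot}=L^\dagger\Big([k,\pi_j(a)]+\dot\pi_j(a)+\pi_j([b_j,a])\Big)L\overset{(6)}=0 .$$

For a measurement, this says that each $L^\dagger\Pi_cL$ is constant. For a unitary, let $B:=\bigotimes_jB_j$. Then conjugation by $B^\dagger UL$ is constant on the operators of each factor $\mathcal K_j$, and hence on all operators. So $B^\dagger UL$ is constant up to a phase, which can be absorbed into $B_1$. In both cases the local equivalence class is constant. ∎
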